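\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\newcommand{\dchi}{\vec{\chi}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}

\title[Soukup's connectivity problem]
{A Resolution of Soukup's Connectivity Problem:
Uncountable Dichromatic Number and Separation Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

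\begin{document}

\begin{abstract}
D.~T.~Soukup asked whether every digraph of uncountable dichromatic number
has a strongly $2$-connected subdigraph. We show in ZFC that the answer is
no. There are counterexamples of every infinite dichromatic number, and
they can be tournaments or have arbitrarily large directed girth. Thus
Komj\'ath's connectivity theorem for uncountably chromatic graphs does not
extend to digraphs.

The counterexample of dichromatic number $\aleph_1$ has $2^{\aleph_0}$
vertices. For digraphs with $\aleph_1$ vertices, we prove that a positive
answer is equiconsistent with an inaccessible cardinal, and that under
$\MA$ it holds exactly when there is no weak Kurepa tree. Under the Proper
Forcing Axiom, every digraph of size and dichromatic number $\aleph_1$ has
an infinitely strongly connected subdigraph of dichromatic number
$\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

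This paper settles a problem on the connectivity forced by uncountable
dichromatic number. The \emph{dichromatic number} $\dchi(D)$ of a digraph
$D$, introduced by Neumann-Lara \cite{NL}, is the least number of colours
in a vertex colouring with no monochromatic directed cycle. For undirected
graphs, Erd\H{o}s and Hajnal \cite{EH} proved that uncountable chromatic
number forces $K_{k,\aleph_1}$, and hence a $k$-connected subgraph, for
every finite $k$. Komj\'ath \cite{K86} proved that the $k$-connected
subgraph can itself be chosen uncountably chromatic. Soukup \cite{S18}
asked for the first step towards a directed theory: does
$\dchi(D)>\aleph_0$ force a strongly $2$-connected subdigraph?

For $2\le k\le\aleph_0$, call a digraph \emph{strongly $k$-connected} if
it has at least $k+1$ vertices and stays strongly connected whenever fewer
than $k$ vertices are deleted.

\begin{theorem}[Resolution of Soukup's problem]\label{thm:zfc}
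For every infinite cardinal $\kappa$ and every integer $g\ge3$ there is an
oriented graph $D$ with $2^{<\kappa}$ vertices such that
\begin{enumerate}
\item $\dchi(D)=\kappa$;
\item every directed cycle of $D$ has length at least $g$;
\item no subdigraph of $D$, finite or infinite, is strongly
$2$-connected.
\end{enumerate}
For $g=3$, the digraph is a tournament.
\end{theorem}

The construction is short, but for $\kappa=\aleph_1$ it uses continuum
many vertices. The second result, which takes up most of the paper,
determines what happens on $\aleph_1$ vertices. Consider the statement
\begin{quote}
$\mathsf C(k)$: every digraph $D$ with $|V(D)|=\dchi(D)=\aleph_1$ has a
strongly $k$-connected subdigraph of dichromatic number $\aleph_1$.
\end{quote}
A \emph{weak Kurepa tree} is a tree of height $\omega_1$ and cardinality
$\aleph_1$ with more than $\aleph_1$ cofinal branches.

\begin{theorem}[Digraphs on $\aleph_1$ vertices]\label{thm:omega1}
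\leavevmode
\begin{enumerate}
\item If there is a weak Kurepa tree, then some tournament of size and
dichromatic number $\aleph_1$ has no strongly $2$-connected subdigraph.
\item If $\MA$ holds and there is no weak Kurepa tree, then $\mathsf C(k)$
holds for every finite $k\ge2$.
\item The Proper Forcing Axiom implies $\mathsf C(\aleph_0)$.
\end{enumerate}
\end{theorem}

The first two parts give the exact strength of a positive answer.

\begin{corollary}[Consistency strength]\label{cor:strength}
The following are equiconsistent over ZFC.
\begin{enumerate}
\item There is an inaccessible cardinal.
\item $\mathsf C(k)$ holds for every finite $k\ge2$.
\item Every digraph of size and dichromatic number $\aleph_1$ has a
strongly $2$-connected subdigraph.
\end{enumerate}
Statements \textup{(ii)} and \textup{(iii)} fail under the continuum
hypothesis.
\end{corollary}

\subsection{Logical dependence and organization}

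The negative and positive results have separate proofs. Their ingredients
are listed below.

\begin{center}
\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.24\textwidth}
>{\raggedright\arraybackslash}p{.40\textwidth}
>{\raggedright\arraybackslash}p{.28\textwidth}@{}}
\toprule
Statement & Proved here & Quoted \\
\midrule
Theorems \ref{thm:zfc}, \ref{thm:omega1}(i) &
cyclic tree digraph; omitted-colour lemma & nothing \\
Theorem \ref{thm:omega1}(ii) &
separation trees; chain condition for the conflict graph &
$\Delta$-system lemma \\
Theorem \ref{thm:omega1}(iii) &
the same, with control of new limit nodes & approximation property \\
Corollary \ref{cor:strength} &
Theorem \ref{thm:omega1}(i),(ii) & strength of tree hypotheses \\
\bottomrule
\end{tabular}
\end{center}

Part~1 contains the counterexamples. Part~2 decomposes a digraph along
finite separators in Section~\ref{sec:sep}, proves the chain condition in
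Section~\ref{sec:ccc}, and applies the forcing axioms in
Section~\ref{sec:positive}.

\subsection{Relation to previous work}

Komj\'ath's theorem \cite{K86} holds in ZFC for graphs of any size. Set
theory enters the undirected problem only at infinite connectivity.
Komj\'ath \cite{K88} obtained consistency results on whether an
uncountably chromatic graph has an infinitely connected, uncountably
chromatic subgraph, and Soukup \cite{S15} gave a ZFC counterexample of size
continuum. For digraphs, the results above place this behaviour already at
connectivity two. Replacing each edge by two opposite arcs turns chromatic
number into dichromatic number, so Theorem~\ref{thm:omega1}(iii) contains
the corresponding statement for graphs.

Soukup \cite{S18} showed that, consistently, uncountable dichromatic number
does not force short directed cycles. Jo\'o \cite{Joo} proved this in ZFC,
joining transfinite sequences according to a cyclic rule at their first
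difference. Our arcs between incomparable sequences also follow a
first-difference rule, but that rule is acyclic, and a cycle can close only
through a common initial segment. For $g=3$, the finite truncations of the
construction are standard tournaments of large dichromatic number; see
Berger et al.\ \cite{Heroes}. Building a branch of a full sequence tree
against a given colouring is a classical argument. A closely related use
of it, for triple systems, is Li's \cite[Theorem~3.2]{Li}.

The positive results follow the plan of Baumgartner's specialization of
trees with few uncountable branches \cite{BaumPFA}. One first sets aside a
tail of each such branch, and then uses finite conditions in the manner of
Baumgartner, Malitz and Reinhardt \cite{BMR}. The additional difficulty
here is that a separator belongs to both sides of its separation and may be
used again and again. The graph we have to colour is therefore not the
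comparability graph of a tree, and its chain condition needs its own proof.

\part{Counterexamples}

\section{Preliminaries}

\subsection{Conventions}

Digraphs have no loops, but may have pairs of opposite arcs. An oriented
graph has no such pairs. Paths and cycles are finite. A colouring is
\emph{acyclic} if no directed cycle is monochromatic.

Sequences have ordinal length, written $\lh(s)$, and $t\subseteq s$ means
that $t$ is an initial segment of $s$. The \emph{meet} of a nonempty set
of sequences is its longest common initial segment.

\subsection{Imported theorems}

Besides basic forcing and the $\Delta$-system lemma, we use three known
results.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item If an inaccessible cardinal is consistent, then so is $\MA$ together
with the nonexistence of weak Kurepa trees
(Baumgartner \cite{BaumIt}, Todor\v{c}evi\'c \cite{Tod}).
\item If there is no Kurepa tree, then $\omega_2$ is inaccessible in $L$
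(Solovay; see \cite{Jech}).
\item Let $M[r][G]$ be obtained from a model $M$ by adding a Cohen real $r$
and then forcing with a countably closed poset. If $Z\in M[r][G]$ is a
subset of $M$, and $Z\cap a\in M$ for every $a\in M$ that is countable in
$M$, then $Z\in M$. This is the $\omega_1$-approximation property
(Mitchell \cite{Mit}, Hamkins \cite{Ham}).
\end{enumerate}

\subsection{Long chains}

A \emph{long chain} of a tree is a downward closed chain in which every
countable subset has a strict upper bound. The cofinal branches of a tree
of height $\omega_1$ are long chains. The next lemma lets us deal with
taller trees too.

\begin{lemma}\label{lem:coding}
If a tree $P$ of cardinality at most $\aleph_1$ has more than $\aleph_1$
long chains, then there is a weak Kurepa tree
$R\subseteq\{0,1\}^{<\omega_1}$ closed under initial segments.
\end{lemma}

\begin{proof}
Assume that the underlying set of $P$ is contained in $\omega_1$. Let $R$
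consist of the sequences $1_Z\restr\alpha$, where $\alpha<\omega_1$ and
$1_Z:\omega_1\to\{0,1\}$ is the characteristic function of a long chain
$Z$. If $z\in Z$ is a strict upper bound for $Z\cap\alpha$, then
\[
 Z\cap\alpha=\{p:p<_Pz\}\cap\alpha .
\]
Thus every member of $R$ is determined by a pair $(z,\alpha)$, and
$|R|=\aleph_1$. The functions $1_Z$ give distinct cofinal branches of $R$.
\end{proof}

\section{The cyclic tree digraph and Soukup's problem}

Fix an infinite cardinal $\kappa$ and an integer $g\ge3$, and put
$\Sigma=\{1,\dots,g-1\}$. For $t\in\Sigma^{<\kappa}$ and $i\in\Sigma$, let
\[
 U_i(t)=\{s\in\Sigma^{<\kappa}:t\cat i\subseteq s\}.
\]

\begin{definition}
The \emph{cyclic tree digraph} $D(\kappa,g)$ has vertex set
$\Sigma^{<\kappa}$. For every vertex $t$ it has all arcs indicated by
\begin{equation}\label{eq:arcs}
 \{t\}\longrightarrow U_1(t)\longrightarrow U_2(t)\longrightarrow\cdots
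 \longrightarrow U_{g-1}(t)\longrightarrow\{t\},
\end{equation}
and it has no other arcs.
\end{definition}

The two ends of an arc in \eqref{eq:arcs} have meet $t$. Since $g-1\ge2$,
it follows that $D(\kappa,g)$ is an oriented graph, and that $D(\kappa,3)$
is a tournament.

\begin{lemma}[Cut vertex]\label{lem:cut}
Suppose that $X$ has at least two elements and induces a strongly connected
subdigraph of $D(\kappa,g)$. Let $t$ be the meet of $X$. Then $t\in X$,
$|X|\ge g$, and $X\setminus\{t\}$ does not induce a strongly connected
subdigraph.
\end{lemma}

\begin{proof}
The sets $X_i=X\cap U_i(t)$ partition $X\setminus\{t\}$, and every arc
between two of them goes from some $X_i$ to $X_{i+1}$. So if at least two
$X_i$ are nonempty, then $X\setminus\{t\}$ is not strongly connected.

If $t\notin X$, the maximality of $t$ shows that at least two $X_i$ are
nonempty, a contradiction. Hence $t\in X$. A directed cycle in $X$ through
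$t$ enters $X_1$ and returns from $X_{g-1}$, so it visits every $X_i$.
Both remaining assertions follow.
\end{proof}

\begin{lemma}[Omitted colour]\label{lem:omit}
Let $R\subseteq\Sigma^{<\kappa}$, and let $c$ be an acyclic colouring of
$D(\kappa,g)[R]$. For every $t\in R$ there is $i(t)\in\Sigma$ such that
the colour $c(t)$ does not occur on $R\cap U_{i(t)}(t)$.
\end{lemma}

\begin{proof}
Otherwise choose a vertex of colour $c(t)$ in each $R\cap U_i(t)$. Together
with $t$, these vertices form a monochromatic directed cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zfc}]
Take $D=D(\kappa,g)$, which has $2^{<\kappa}$ vertices. Assertions (ii)
and (iii) follow from Lemma~\ref{lem:cut}. That lemma also shows that every
directed cycle contains its own meet, and so contains sequences of
different lengths. Colouring by length gives $\dchi(D)\le\kappa$.

Let $c$ be any acyclic colouring. Using Lemma~\ref{lem:omit}, define
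$f\in\Sigma^\kappa$ recursively by $f(\alpha)=i(f\restr\alpha)$. If
$\alpha<\beta<\kappa$, then $f\restr\beta$ extends
$(f\restr\alpha)\cat i(f\restr\alpha)$, so
$c(f\restr\beta)\ne c(f\restr\alpha)$. Hence $c$ uses at least $\kappa$
colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega1}\textup{(i)}]
By Lemma~\ref{lem:coding}, after renaming the letters, there is a weak
Kurepa tree $R\subseteq\{1,2\}^{<\omega_1}$ closed under initial segments.
The tournament $D(\omega_1,3)[R]$ has $\aleph_1$ vertices and no strongly
$2$-connected subdigraph. Suppose that it has an acyclic colouring
$c:R\to\omega$, and take $i(t)$ from Lemma~\ref{lem:omit}.

Let $f\in\{1,2\}^{\omega_1}$ be the union of a cofinal branch. The colours
$c(f\restr\alpha)$ at the ordinals $\alpha$ with
$f(\alpha)=i(f\restr\alpha)$ are pairwise distinct. All these ordinals
therefore lie below some $\gamma<\omega_1$. For $\alpha\ge\gamma$ we have
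$f(\alpha)=3-i(f\restr\alpha)$, so $f$ is recovered recursively from the
node $f\restr\gamma\in R$. Thus $R$ has at most $\aleph_1$ cofinal
branches, a contradiction.
\end{proof}

\part{Positive results on \texorpdfstring{$\aleph_1$}{aleph-1} vertices}

\section{Separation trees}\label{sec:sep}

\subsection{The decomposition}

\begin{definition}\label{def:sep}
A \emph{separation tree} for a digraph $D$ is a nonempty set $T$ of
$0$--$1$ sequences, closed under initial segments, together with sets
$V_t\subseteq V(D)$ for $t\in T$. The maximal nodes of $T$ are called
\emph{terminal}, and the others \emph{internal}. We require the following.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $V_\varnothing=V(D)$.
\item For internal $t$ there is a partition
$V_t=A_t^0\sqcup F_t\sqcup A_t^1$, with $F_t$ finite and both $A_t^i$
nonempty, such that no arc goes from $A_t^1$ to $A_t^0$. Both children of
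$t$ belong to $T$, and $V_{t\cat i}=A_t^i\cup F_t$.
\item If $s$ has nonzero limit length and all its proper initial segments
are in $T$, then $s\in T$ and $V_s=\bigcap_{t\subsetneq s}V_t$.
\item For terminal $t$ we have $\dchi(D[V_t])\le\aleph_0$.
\end{enumerate}
A node is \emph{long} if its length has uncountable cofinality.
\end{definition}

If $s$ and $s'$ are incomparable nodes with meet $t$, then
\begin{equation}\label{eq:finite}
 V_s\cap V_{s'}\subseteq F_t .
\end{equation}

\begin{lemma}[Existence]\label{lem:exists}
Let $2\le k\le\aleph_0$. If every strongly $k$-connected subdigraph of $D$
has countable dichromatic number, then $D$ has a separation tree with
$|F_t|<k$ for all internal $t$.
\end{lemma}

\begin{proof}
Build the tree recursively, following (S1) and (S3), and declare $t$
terminal exactly when $\dchi(D[V_t])\le\aleph_0$. At any other node,
$D[V_t]$ is uncountable and not strongly $k$-connected. Choose
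$F_t\subseteq V_t$ with $|F_t|<k$, and a vertex of $D[V_t\setminus F_t]$
that cannot reach every vertex of this digraph. Let $A_t^1$ be the set that
it can reach there, and let $A_t^0$ be the rest of $V_t\setminus F_t$.
This gives (S2). The sets $V_t$ strictly decrease along each branch, so all
lengths are less than $(|V(D)|+\aleph_0)^+$ and the recursion stops.
\end{proof}

\subsection{Preferred children}

For the rest of this section and throughout Section~\ref{sec:ccc}, fix a
separation tree $T$ for $D$ \emph{with at most $\aleph_1$ long nodes}.

List the long nodes as $(s_\xi:\xi<\delta)$, where $\delta\le\omega_1$.
If an internal node $t$ is a proper initial segment of some $s_\xi$, let
$\xi(t)$ be the least such index and put $h(t)=s_{\xi(t)}(\lh(t))$. For all
other internal nodes put $h(t)=0$. We call $t\cat h(t)$ the
\emph{preferred child} of $t$. A \emph{turn} of a node $s$ is a node
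$t\subsetneq s$ with $s(\lh(t))\ne h(t)$. Put
\[
 S(s)=\bigcup\{F_t:t\text{ is a turn of }s\}.
\]

\begin{lemma}[Few turns]\label{lem:turns}
Every node $s$ has only countably many turns. In particular, $S(s)$ is
countable.
\end{lemma}

\begin{proof}
Otherwise the union of the first $\omega_1$ turns of $s$ is a long node
$s_\eta$ with uncountably many turns. Let $t$ be one of them. Then
$\xi(t)\le\eta$. The node $s_{\xi(t)}$ passes through the preferred child
of $t$, and $s_\eta$ passes through the other child. So $\xi(t)<\eta$, and
$t$ is the meet of $s_{\xi(t)}$ and $s_\eta$. The map $t\mapsto\xi(t)$ thus
injects an uncountable set into the countable ordinal $\eta$, which is
impossible.
\end{proof}

\subsection{The conflict graph}

We send each vertex $x$ of $D$ to a terminal node $b(x)$ with
$x\in V_{b(x)}$. Start at the root. At an internal node $t$, move to the
preferred child if its set contains $x$, and otherwise to the other child.
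Take unions at limit stages, and stop at a terminal node. Note that a
vertex of $F_t$ that reaches $t$ always moves to the preferred child.

Define
\[
 N(x)=\{v:\text{for some turn $t$ of $b(x)$, we have $v\in F_t$ and
 $t\subsetneq b(v)$}\}.
\]
The set $N(x)$ is contained in $S(b(x))$, so it is countable. If $t$
witnesses $v\in N(x)$, then $b(v)$ and $b(x)$ pass through different
children of $t$. Therefore $v\ne x$, and
\begin{equation}\label{eq:meet}
 v\in N(x)\quad\Longrightarrow\quad
 \text{the meet $t$ of $b(v)$ and $b(x)$ is a turn of $b(x)$, and }
 v\in F_t .
\end{equation}
The \emph{conflict graph} $H$ is the undirected graph on $V(D)$ in which
each $x$ is joined to all members of $N(x)$.

\begin{lemma}[Reduction to the conflict graph]\label{lem:reduction}
If $\chi(H)\le\aleph_0$, then $\dchi(D)\le\aleph_0$.
\end{lemma}

\begin{proof}
Let $C$ be the vertex set of a directed cycle on which $b$ is not constant.
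We show that $C$ contains an edge of $H$. Distinct terminal nodes are
incomparable, so the meet $t$ of $\{b(x):x\in C\}$ is internal, and each
child of $t$ is visited by some member of $C$. Also $C\subseteq V_t$.
Choose $x,y\in C$ such that $y$ moves to the preferred child and $x$ does
not. Then $t$ is a turn of $b(x)$, and
\[
 x\in A_t^{1-h(t)},\qquad y\in A_t^{h(t)}\cup F_t .
\]
If $C$ avoided $F_t$, the cycle would meet both $A_t^0$ and $A_t^1$ while
staying in their union. It would then use an arc from $A_t^1$ to $A_t^0$,
contrary to (S2). Hence there is $v\in C\cap F_t$. Since
$t\subsetneq b(v)$, we have $v\in N(x)$, as required.

Now let $c_0:V(D)\to\omega$ properly colour $H$. The fibres
$b^{-1}\{s\}\subseteq V_s$ are pairwise disjoint, so (S4) gives a map
$c_1:V(D)\to\omega$ that is acyclic on each fibre. A directed cycle inside
one fibre is not monochromatic under $c_1$, and any other directed cycle is
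not monochromatic under $c_0$. Thus $(c_0,c_1)$ is acyclic.
\end{proof}

\section{The countable chain condition}\label{sec:ccc}

\begin{lemma}[Free rectangles]\label{lem:rectangle}
For all uncountable $A,B\subseteq V(D)$ there are uncountable
$A'\subseteq A$ and $B'\subseteq B$ such that $N(x)\cap A'=\varnothing$ for
every $x\in B'$.
\end{lemma}

\begin{proof}
For $w\in T$ put $B_w=\{x\in B:w\subseteq b(x)\}$, and let $W$ be the set
of nodes $w$ for which $B_w$ is uncountable. The set $W$ contains the root
and is closed under initial segments. Each of its internal nodes has a
child in $W$.

\smallskip
\emph{Case 1: for some $w\in W$, the set
$A_0=\{v\in A:w\not\subseteq b(v)\}$ is uncountable.}
Let $x\in B_w$ and $v\in A_0\cap N(x)$. The meet of $b(v)$ and $b(x)$ is a
proper initial segment of $w$. By \eqref{eq:meet} it is a turn of $w$, and
$v\in S(w)$. So we may take $A'=A_0\setminus S(w)$ and $B'=B_w$.

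\smallskip
\emph{Case 2: some $w\in W$ is terminal.}
Then $N(x)\subseteq S(w)$ for all $x\in B_w$. Take $A'=A\setminus S(w)$ and
$B'=B_w$.

\smallskip
\emph{Case 3: neither of the above holds.}
Since Case~1 fails, any two members of $W$ are initial segments of a common
$b(v)$. So $W$ is a chain. Since Case~2 fails, it has no largest element.
By (S3), its union $s$ is a node of $T$, and $s\notin W$.

The set $B_s$ is countable. For $x\in B\setminus B_s$, the terminal node
$b(x)$ is incomparable with $s$. Let $r_x$ be their meet, and let $u_x$ be
the child of $r_x$ with $u_x\subseteq b(x)$. As $u_x\not\subseteq s$, we
have $u_x\notin W$, so the map $x\mapsto u_x$ has countable fibres. Choose
an uncountable $B^*\subseteq B\setminus B_s$ on which it is injective. The
nodes $u_x$ for $x\in B^*$ leave $s$ at different places, and so are
pairwise incomparable. Shrinking $B^*$, assume also that the finite sets
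$F_{r_x}$ for $x\in B^*$ form a $\Delta$-system with root $F$.

Let $x\in B^*$ and $v\in N(x)$, and let $t$ be the meet of $b(v)$ and
$b(x)$. By \eqref{eq:meet}, one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $t\subsetneq r_x$, so $t$ is a turn of $s$ and $v\in S(s)$;
\item $t=r_x$, so $v\in F_{r_x}$;
\item $u_x\subseteq t$, so $u_x\subseteq b(v)$.
\end{enumerate}
For a fixed $v\notin S(s)\cup F$, alternative (a) is impossible, and each of
(b) and (c) holds for at most one $x\in B^*$. Such a vertex $v$ therefore
lies in $N(x)$ for at most two $x\in B^*$.

Recursively choose distinct $v_\alpha\in A\setminus(S(s)\cup F)$ and
distinct $x_\alpha\in B^*$, for $\alpha<\omega_1$, with
\[
 v_\alpha\notin\bigcup_{\beta<\alpha}N(x_\beta),
 \qquad
 N(x_\alpha)\cap\{v_\beta:\beta\le\alpha\}=\varnothing .
\]
Each choice excludes only countably many candidates. The sets
$A'=\{v_\alpha:\alpha<\omega_1\}$ and $B'=\{x_\alpha:\alpha<\omega_1\}$
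are as required.
\end{proof}

\begin{theorem}[Generic colouring theorem]\label{thm:ccc}
If a digraph $D$ has a separation tree with at most $\aleph_1$ long nodes,
then some ccc poset forces $\dchi(D)\le\aleph_0$.
\end{theorem}

\begin{proof}
Let $\mathbb Q$ consist of the proper colourings of finite induced
subgraphs of $H$ with colours in $\omega$, ordered by extension. Any vertex
can be added to the domain of a condition by giving it a new colour. So
$\mathbb Q$ adds a proper colouring $c_0:V(D)\to\omega$ of $H$. Directed
cycles are finite, so the proof of Lemma~\ref{lem:reduction} combines $c_0$
with the ground-model map $c_1$ to give an acyclic colouring of $D$.

It remains to check the chain condition. Let $(p_\alpha:\alpha<\omega_1)$
be conditions. After thinning out, their domains form a $\Delta$-system,
they agree on its root, and the remaining parts of the domains are pairwise
disjoint sets
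\[
 a_\alpha=\{a_\alpha(1),\dots,a_\alpha(n)\}
\]
of one size $n$. Start with $I=J=\omega_1$. For each pair $(i,j)$ in turn,
apply Lemma~\ref{lem:rectangle} to $\{a_\alpha(i):\alpha\in I\}$ and
$\{a_\beta(j):\beta\in J\}$, and shrink $I$ and $J$ accordingly. After
$n^2$ steps, $I$ and $J$ are still uncountable, and
\[
 a_\alpha\cap N(x)=\varnothing
 \qquad(\alpha\in I,\ \beta\in J,\ x\in a_\beta).
\]
Fix $\alpha\in I$. The set $\bigcup_{v\in a_\alpha}N(v)$ is countable, so it
is disjoint from $a_\beta$ for some $\beta\in J\setminus\{\alpha\}$. There
is then no edge of $H$ between $a_\alpha$ and $a_\beta$, and
$p_\alpha\cup p_\beta$ is a condition.
\end{proof}

\section{Forcing axioms and highly connected subdigraphs}
\label{sec:positive}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $|V(D)|=\aleph_1$, and suppose that a poset $\mathbb P$ forces
$\dchi(D)\le\aleph_0$. If every family of $\aleph_1$ dense subsets of
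$\mathbb P$ is met by a filter, then $\dchi(D)\le\aleph_0$.
\end{lemma}

\begin{proof}
Let $\dot c$ name an acyclic colouring with values in $\omega$. Take a
filter that decides $\dot c(x)$ for every vertex $x$, and let $c(x)$ be the
decided value. The values on any one directed cycle are decided by a single
condition of the filter, so they are not all equal.
\end{proof}

\subsection{Finite connectivity}

\begin{proof}[Proof of Theorem~\ref{thm:omega1}\textup{(ii)}]
Let $k\ge2$ be finite and $|V(D)|=\aleph_1$. Suppose that every strongly
$k$-connected subdigraph of $D$ has countable dichromatic number. We show
that $\dchi(D)\le\aleph_0$. Take a separation tree $T$ from
Lemma~\ref{lem:exists}, as constructed in its proof.

For each internal node $t$ the set $V_t$ is uncountable, so we can choose a
$k$-element set $X_t\subseteq V_t$ meeting both $A_t^0$ and $A_t^1$. The
map $t\mapsto X_t$ is injective. Indeed, if $t\subsetneq t'$, then
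$X_t\not\subseteq V_{t'}$. If $t$ and $t'$ are incomparable, then
$|V_t\cap V_{t'}|<k$ by \eqref{eq:finite}. Hence the tree $P$ of internal
nodes has cardinality at most $\aleph_1$.

The proper initial segments of a long node form a long chain of $P$, and
this chain determines the node. There is no weak Kurepa tree, so by
Lemma~\ref{lem:coding} there are at most $\aleph_1$ long nodes. Now apply
Theorem~\ref{thm:ccc}, $\MA$ and Lemma~\ref{lem:transfer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strength}]
By (E1) and Theorem~\ref{thm:omega1}(ii), the consistency of (i) gives that
of (ii). Clearly (ii) implies (iii). By Theorem~\ref{thm:omega1}(i),
statement (iii) rules out weak Kurepa trees, and hence Kurepa trees. So
(E2) gives an inaccessible cardinal in $L$. Finally, under the continuum
hypothesis $\{0,1\}^{<\omega_1}$ is a weak Kurepa tree.
\end{proof}

\subsection{Infinite connectivity}

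When the separators have unbounded finite size, the preceding count of
internal nodes is not available. We collapse the tree instead, and check
that the limit nodes created by the collapse carry only countably many
vertices each.

\begin{proof}[Proof of Theorem~\ref{thm:omega1}\textup{(iii)}]
Let $|V(D)|=\aleph_1$, and suppose that every strongly
$\aleph_0$-connected subdigraph of $D$ has countable dichromatic number.
Let $T$ be a separation tree from Lemma~\ref{lem:exists}. Write $M$ for the
ground model. Add a Cohen real $r$, and then collapse $|T|+\aleph_1$ to
$\aleph_1$ with countable conditions, obtaining $M[r][G]$. Both steps
preserve $\omega_1$.

In $M[r][G]$, call a sequence $s$ \emph{new} if it has nonzero limit
length, all its proper initial segments are in $T$, and $s\notin T$. By
(S3) in $M$, a new sequence does not belong to $M$. For new $s$ put
$V_s=\bigcap_{t\subsetneq s}V_t$.

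We first show that $\lh(s)$ has countable cofinality. Suppose not, and let
$Z$ be the set of proper initial segments of $s$. If $a\in M$ is countable
in $M$, then $Z\cap a$ has a strict upper bound $z\in Z$. Thus $Z\cap a$ is
the set of proper initial segments of $z$ that lie in $a$, and it belongs
to $M$. By (E3) we get $Z\in M$, and so $s\in M$, a contradiction.

We next show that $V_s$ is countable. The sequence $s$ is the union of an
$\omega$-sequence of nodes of $T$. The collapse is countably closed, so $s$
and $V_s$ belong to $M[r]$. Suppose that $V_s$ is uncountable, and fix a
Cohen name for it. Cohen forcing is countable, so one condition in the
generic filter forces uncountably many vertices into this set. These
vertices form an infinite set $Y\in M$ with $Y\subseteq V_s$. By
\eqref{eq:finite},
\[
 \{t\in T:Y\subseteq V_t\}
\]
is a chain. It belongs to $M$ and contains every proper initial segment of
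$s$. Therefore $s$ is an initial segment of its union, and again $s\in M$,
a contradiction.

Add all new sequences to $T$ as terminal nodes. The result is a separation
tree for $D$ in $M[r][G]$. Indeed, (S1) and (S2) are unaffected, (S3) has
been restored, and (S4) holds at the new nodes because their sets are
countable. At the old terminal nodes, the ground-model colourings remain
acyclic. No new node is long, and $|T|\le\aleph_1$ in $M[r][G]$. So
Theorem~\ref{thm:ccc} gives a further ccc extension in which
$\dchi(D)\le\aleph_0$.

The three steps are ccc, countably closed and ccc, so their iteration is
proper. The Proper Forcing Axiom and Lemma~\ref{lem:transfer} now give
$\dchi(D)\le\aleph_0$ in $M$.
\end{proof}

\section{Concluding perspective}

No dichromatic number forces a strongly $2$-connected subdigraph, even at
large directed girth. The least size of a counterexample of uncountable
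dichromatic number is at most $2^{\aleph_0}$, and it equals $\aleph_1$ when
there is a weak Kurepa tree. Under the Proper Forcing Axiom, where
$2^{\aleph_0}=\aleph_2$, it equals the continuum. We have not determined
whether $\mathsf C(\aleph_0)$ already follows from the hypothesis of
Theorem~\ref{thm:omega1}(ii).

\end{document}
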